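\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Be}{\mathbf{B}_e}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vl}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\title{\bf A Short Proof of Uniform Lifetime for the\\
Hot, Magnetized, Relativistic Vlasov Maxwell System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a hot and dilute relativistic plasma in an inhomogeneous external
magnetic field of size $\eps^{-1}$. Cheverry, Ibrahim and Preissl showed that
prepared perturbations of a radial equilibrium exist for a time independent of
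$\eps$, satisfy uniform sup-norm and weighted Lipschitz bounds, and stay close
to the linearized solution. Their proof uses asymptotic expansions of the
characteristics, non-stationary phase, and a bootstrap from the linear system.
We give a self-contained proof which needs none of these. When each particle is
timed by its own gyrophase, in a frame aligned with the external field, the
singular part of the motion is a rigid rotation and does not stretch tangent
vectors. This bounds the gradient of the nonlinear density directly, whether or
not the direction of the field varies. One Picard iteration then gives the
solution with its estimates.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Vlasov Maxwell system, strong
magnetic field, prepared data, uniform estimates}

\section{Introduction and Main Result}

The subject of this article is the Hot Magnetized Relativistic Vlasov Maxwell
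(HMRVM) system
\begin{align}
&\partial_t f+v\cdot\nabla_x f-\eps^{-1}[v\times\Be(x)]\cdot\nabla_\xi f
-\eps[E+v\times B]\cdot\nabla_\xi f=\eps E\cdot\nabla_\xi M, \label{vlasov}\\
&\partial_tE-\nabla_x\times B=J(f),\quad \partial_tB+\nabla_x\times E=0,\quad
\nabla_x\cdot E=-\rho(f),\quad \nabla_x\cdot B=0, \label{maxwell}\\
&(f,E,B)|_{t=0}=(f^{in},E^{in},B^{in}). \label{data}
\end{align}
Here $(x,\xi)\in\R^3\times\R^3$, the velocity is $v=\xi/\vl{\xi}$ with
$\vl{\xi}=\sqrt{1+|\xi|^2}$, and
\[
\rho(f)=\int f\,d\xi,\qquad J(f)=\int vf\,d\xi .
\]
The profile $M=M(|\xi|)$ and the external field $\Be$ are given, and
$\eps\in(0,1]$ is an inverse gyrofrequency. We write $F=(E,B)$. The
\emph{linear system} is obtained by deleting the term
$\eps[E+v\times B]\cdot\nabla_\xi f$. Its solution with the data \eqref{data} is
denoted by $(f_\ell,F_\ell)$.

The classical theory of the Vlasov Maxwell system rests on the representation
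of the fields found by Glassey and Strauss \cite{GS}. For large smooth data
without external field, global regularity is the subject of the recent preprint
\cite{OA}. The question here is a different one, namely how the solution depends
on $\eps$. Uniform estimates were obtained for cold plasmas by Cheverry and
Ibrahim \cite{cold}, and for hot plasmas by Cheverry, Ibrahim and Preissl
\cite{hot}. A Radon Fourier analysis later gave a uniform lifetime and a uniform
momentum support for dense plasmas \cite{weak}; uniform Lipschitz bounds are not
part of that statement.

We reprove the two theorems of \cite{hot}, keeping their numbering. The
hypotheses are listed in Section \ref{sec:assumptions} and are implied by those
of \cite{hot}. The symbol $\|\cdot\|$ denotes the supremum over all $x$, or all
$(x,\xi)$. The first statement is preliminary in \cite{hot}.

\begin{theorem}[General data]\label{th:general}
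Assume \textup{(A1)--(A3)}. There are $T>0$ and $\eps_0\in(0,1]$ such that, for
$\eps\in(0,\eps_0]$, the problem \eqref{vlasov}--\eqref{data} has a unique $C^1$
solution on $[0,T]$. It satisfies
\begin{equation}\label{support}
f=0\ \text{ for }|\xi|\ge R+1,\qquad (f,F)=0\ \text{ for }|x|\ge R+t,
\end{equation}
and $\|f(t)\|+\eps\|F(t)\|\le\|f^{in}\|+2$.
\end{theorem}

The second statement is the main result.

\begin{theorem}[Prepared data]\label{th:main}
Assume \textup{(A1)--(A3)}, and let $f^{in}$ be prepared in the sense of
Definition \ref{def:prepared}. There are $T>0$, $\eps_0\in(0,1]$ and $C>0$ such
that, for $\eps\in(0,\eps_0]$, the problem \eqref{vlasov}--\eqref{data} has a
unique $C^1$ solution on $[0,T]$. It satisfies \eqref{support} and, for all
$t\in[0,T]$,
\begin{gather}
\|f(t)\|+\|F(t)\|\le\|f^{in}\|+\|F^{in}\|+1, \label{sup}\\
\|\nabla_{t,x,\xi}f(t)\|+\eps\|\nabla_{t,x}F(t)\|\le C, \label{lip}\\
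\|(f-f_\ell)(t)\|\le C\eps,\qquad \|(F-F_\ell)(t)\|\le C. \label{compare}
\end{gather}
\end{theorem}

Being $C^1$ with compact support, these solutions belong in particular to
$C^1([0,T];L^\infty_{x,\xi})$.

Section \ref{sec:model} fixes the framework and explains the method. Section
\ref{sec:fund} contains two lemmas, one for the Maxwell equations and one for
the Vlasov equation. Section \ref{sec:proof} deduces Theorem \ref{th:main} from
them. Theorem \ref{th:general} plays no role in that proof; we include it in the
Appendix for completeness.

\section{Modeling of the Plasma}\label{sec:model}

\subsection{Assumptions and Framework}\label{sec:assumptions}

The system describes electrons of density $\eps(M+f)$, moving through fixed
neutralizing ions in the electromagnetic field $(\eps E,\eps B+\eps^{-1}\Be)$.
The plasma is dilute because its density is of size $\eps$, and hot because its
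momenta are of size one. We fix $R,C_0>0$ and assume the following.

\begin{itemize}
\item[(A1)] $\Be\in C^2(\R^3;\R^3)$, and $b_e:=|\Be|$ does not vanish.
\item[(A2)] $M\in C^1(\R_+)$ is supported in $[0,R]$, and $M'(r)/r$ is bounded.
Thus $\xi\mapsto M(|\xi|)$, also denoted by $M$, is $C^1$ on $\R^3$.
\item[(A3)] The data $f^{in}\in C^1$ and $F^{in}\in C^2$, which may depend on
$\eps$, are supported in $\{|x|\le R,\ |\xi|\le R\}$ and satisfy
\[
\|f^{in}\|_{C^1}+\|F^{in}\|_{C^2}\le C_0,\qquad
\nabla_x\cdot E^{in}=-\rho(f^{in}),\qquad \nabla_x\cdot B^{in}=0 .
\]
\end{itemize}

\begin{definition}\label{def:prepared}
The datum $f^{in}$ is \emph{prepared} if
$\|[v\times\Be]\cdot\nabla_\xi f^{in}\|\le C_0\eps$.
\end{definition}

In \cite{hot} it is also assumed that $f^{in}\in C^2$, $\rho(f^{in})=0$,
$M\ge0$, and that $\Be$ is divergence free and curl free. We shall not need this.

Throughout, $T\le1$. The letter $C$ stands for constants depending only on $R$,
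$C_0$, $M$ and $\Be$, and in particular not on $\eps$ or $T$. Constants which
may depend on $\eps$ are written $C_\eps$.

\subsection{Comments on Theorem \ref{th:main} and Strategy of the Proof}

The Glassey--Strauss formula bounds $F$ in terms of $f$, but here it loses a
factor $\eps^{-1}$. In \cite{hot} this factor is recovered for the linear system
by expanding the characteristics to second order and applying non-stationary
phase. The nonlinear solution is then treated as a perturbation of the linear
one, which calls for estimates on second derivatives of $f_\ell$.

We never recover the factor. The Vlasov equation involves only $\eps F$, so the
lossy formula is good enough to give
\[
\nabla_{t,x,\xi}f=O(1)\quad\Longrightarrow\quad
\eps\nabla_{t,x}F=O(\eps+T).
\]
Conversely, Lemma \ref{lem:key} shows that $\eps F=O(1)$ in $C^1$ implies
$\nabla_{t,x,\xi}f=O(1)$. For small $T$ the two statements close. The unweighted
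bound on $F$ is then just Kirchhoff's formula, since $\Box F$ consists of first
derivatives of $f$. The linear system appears only at the end, and no uniform
bound on its derivatives is required.

The ingredients have a history. Lemma \ref{lem:fields} and the iteration scheme
are adapted from \cite{GS}. The straightening of $\Be$ comes from
\cite{cold,hot}. Our change of clock is the Lagrangian form of a device used in
\cite{hot}, where the equation is divided by $b_e$, or multiplied by $\vl{\xi}$,
before being differentiated. A particle-dependent time normalizing the
gyrofrequency is used for numerical purposes in \cite{CCLMZ}. That a constant
skew-symmetric penalization is harmless when the initial time derivative is
bounded is the classical principle of singular limits \cite{KM}. Uniform
derivative bounds for prepared data also appear in \cite{FR}, for a smoothed
Vlasov Poisson system. Our contribution is to combine these ideas into one
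estimate on the nonlinear flow, and to observe that this estimate suffices for
the whole theorem.

\section{Fundamental Solutions}\label{sec:fund}

\subsection{The Wave Equation and the Transfer of Derivatives}

Let $\cT=\partial_t+v\cdot\nabla_x$.

\begin{lemma}\label{lem:fields}
Let $f$, $\nabla_{t,x}f$ and $G$ be continuous on $[0,T]\times\R^6$ and vanish
when $|\xi|\ge R+1$ or $|x|\ge R+t$. Suppose that $\cT f=\nabla_\xi\cdot G$ in
the sense of distributions. Let $F(0)\in C^2$ be supported in $|x|\le R$ and
satisfy the divergence constraints in \eqref{maxwell}. Then \eqref{maxwell} has
a unique solution $F$. It is continuous, vanishes for $|x|\ge R+t$, and, with
$d=\|F(0)\|_{C^1}+\|f(0)\|$,
\begin{align}
\|F(t)\|&\le\|F(0)\|+Ctd+C\int_0^t\|\nabla_{t,x}f(s)\|\,ds, \label{kirchhoff}\\
\|F(t)\|&\le Cd+C\int_0^t\big(\|f(s)\|+\|G(s)\|\big)\,ds. \label{GS}
\end{align}
If $\nabla_xG$ is continuous, then $F$ is $C^1$, and \eqref{GS} also holds with
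$(F,f,G)$ replaced everywhere by $\partial_{x_j}(F,f,G)$, or by a finite
difference in $x$ of $\partial_{x_j}(F,f,G)$.
\end{lemma}

\begin{proof}
The two evolution equations in \eqref{maxwell} form a symmetric hyperbolic
system with constant coefficients, and so determine $F$ as a distribution.
Integrating $\cT f=\nabla_\xi\cdot G$ in $\xi$ gives
$\partial_t\rho+\nabla_x\cdot J=0$, so the constraints propagate. Hence
$\Box F=S:=(\partial_tJ+\nabla_x\rho,\,-\nabla_x\times J)$. For fixed $(t,x)$,
put $\wt u(y,\xi)=u(t-|y|,x+y,\xi)$ and $\omega=y/|y|$. Kirchhoff's formula reads
\[
F(t,x)=F_{hom}(t,x)+\frac1{4\pi}\int_{|y|<t}\frac{\wt S}{|y|}\,dy,
\]
where $F_{hom}(t,x)$ is the mean over the sphere of center $x$ and radius $t$ of
$F(0)+t\,\omega\cdot\nabla_xF(0)+t\,\partial_tF(0)$, and $\partial_tF(0)$ is
given by \eqref{maxwell}. This yields the continuity, the support property and
\eqref{kirchhoff}.

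The chain rule gives $\nabla_y\wt f=\wt{\nabla_xf}-\omega\,\wt{\partial_tf}$.
Together with $\cT f=\nabla_\xi\cdot G$, this means
\begin{equation}\label{transfer}
\wt{\partial_tf}=\frac{\nabla_\xi\cdot\wt G-v\cdot\nabla_y\wt f}{1+v\cdot\omega},
\qquad
\wt{\nabla_xf}=\nabla_y\wt f+\omega\,\wt{\partial_tf},
\end{equation}
where $1+v\cdot\omega>0$. Insert \eqref{transfer} in $\wt S$, and integrate by
parts in $\xi$ and in $y$. A small sphere $|y|=\delta$ contributes $O(\delta)$,
and we are left with
\begin{equation}\label{representation}
F(t,x)=F_{hom}(t,x)+\iint_{|y|=t}\frac{k_0\wt f}{|y|}\,dS_y\,d\xi
+\iint_{|y|<t}\Big(\frac{k_1\wt f}{|y|^2}+\frac{k_2\wt G}{|y|}\Big)dy\,d\xi .
\end{equation}
The kernels $k_i(\omega,\xi)$ are smooth on $\mathbb S^2\times\R^3$, hence
bounded for $|\xi|\le R+1$. The surface integral involves only $f(0)$. Passing
to polar coordinates in $y$ gives \eqref{GS}. Finally, \eqref{representation}
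commutes with translations in $x$, and may be differentiated in $x$ when
$\nabla_xG$ is continuous. In that case $\partial_tF$ is continuous by
\eqref{maxwell}.
\end{proof}

\subsection{Vlasov Representation Formula}\label{sec:vlasov}

Let $F\in C^1([0,T]\times\R^3)$ be a given field which vanishes for
$|x|\ge R+t$ and satisfies $\eps|F|\le1$. Set
\[
K=\eps^{-1}v\times\Be+\eps(E+v\times B),\qquad g=M+f,\qquad G=Kf+\eps EM .
\]
Since $M$ is radial and $\nabla_\xi\cdot K=0$, equation \eqref{vlasov} takes
either of the forms
\begin{equation}\label{twoforms}
\cT g-K\cdot\nabla_\xi g=0,\qquad\qquad \cT f=\nabla_\xi\cdot G .
\end{equation}
Let $Z(s)=(X,\Xi)(s)$ solve $\dot X=v(\Xi)$, $\dot\Xi=-K(s,X,\Xi)$ with
$Z(t)=(x,\xi)$. We have $|\dot X|<1$, and $|\Xi|$ varies at a rate at most
$\eps|E|\le1$, so $Z$ exists on $[0,T]$. The solution of \eqref{vlasov} with
datum $f^{in}$ is therefore the $C^1$ function $f=f[F]$ defined by
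\[
g(t,x,\xi)=g^{in}(Z(0)),\qquad g^{in}=M+f^{in}.
\]
It satisfies \eqref{support}. Indeed, if $|\xi|\ge R+1$, then $|\Xi(0)|\ge R$
and $g=0=M$. If $|x|\ge R+t$, then $|X(s)|\ge R+s$ for $s\le t$, so $F$ vanishes
along the trajectory, $|\Xi|$ is constant, and $g=M$. Integrating \eqref{vlasov}
along $Z$, we also get
\begin{equation}\label{fsup}
\|f(t)\|\le\|f^{in}\|+t\|\nabla_\xi M\|.
\end{equation}

\subsection{Field Straightening and Change of Clock}

\begin{definition}
A field $F\in C^1([0,T]\times\R^3)$ is \emph{admissible} if it vanishes for
$|x|\ge R+t$ and satisfies $\eps\,(|F|+|\nabla_{t,x}F|)\le1$.
\end{definition}

\begin{lemma}\label{lem:key}
If $F$ is admissible and $f^{in}$ is prepared, then $f=f[F]$ satisfies
$\|\nabla_{t,x,\xi}f(t)\|\le C$ on $[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{support}, it suffices to bound $\nabla_{t,x,\xi}g$ where $0<t<T$ and
$|x|,|\xi|\le R+1$. Trajectories through such points stay in the compact set
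$|X|,|\Xi|\le R+2$, and the bounds below are understood on this set. At $t=0$,
\[
\partial_tg=-v\cdot\nabla_xf^{in}+\eps^{-1}[v\times\Be]\cdot\nabla_\xi f^{in}
+\eps[E+v\times B]\cdot\nabla_\xi g^{in},
\]
so that, the datum being prepared,
\begin{equation}\label{initial}
|\nabla_{t,x,\xi}g|\le C\quad\text{at }t=0 .
\end{equation}

The planes $\Be(x)^\perp$ form a $C^2$ vector bundle over $\R^3$, which is
trivial because $\R^3$ is contractible. Choosing an orthonormal frame, we obtain
$O\in C^2(\R^3;SO(3))$ with $Oe_3=\Be/b_e$. Put $\xi=O(x)\eta$. Along a
trajectory,
\[
\dot\eta=\frac{b_e(x)}{\eps\vl{\eta}}\,e_3\times\eta+w,\qquad
w=(v\cdot\nabla_xO^{\top})\,O\eta-\eps\,O^{\top}(E+v\times B),
\]
where $v=O\eta/\vl{\eta}$. Now regard $t$ as a coordinate, and parametrize each
trajectory by the variable $\tau$ defined by
$d\tau=b_e(x)\vl{\eta}^{-1}dt$. The point $z=(t,x,\eta)\in\R^7$ solves the
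autonomous equation
\begin{equation}\label{clock}
\frac{dz}{d\tau}=\frac1\eps Az+W(z),\qquad
Az=(0,0,e_3\times\eta),\qquad W=\frac{\vl{\eta}}{b_e(x)}\,(1,v,w).
\end{equation}
The matrix $A$ is constant and skew-symmetric, and $|DW|\le C$ because $F$ is
admissible. Thus any solution of the linearized equation
$\zeta'=(\eps^{-1}A+DW)\zeta$ obeys
\[
\Big|\frac{d}{d\tau}|\zeta|^2\Big|=2\,|\zeta\cdot DW\zeta|\le C|\zeta|^2 .
\]
In other words, the flow $\Psi_\tau$ of \eqref{clock} satisfies
$|D\Psi_\tau|\le e^{C|\tau|}$, whatever the value of $\eps$.

The function $\bar g(z)=g(t,x,O(x)\eta)$ is invariant under this flow. The
backward orbit of $z$ reaches $\{t=0\}$ after a time
$\tau_0=\int_0^tb_e(X)\vl{\Xi}^{-1}ds\le C$. For each fixed $\tau\in[0,\tau_0)$,
the identity $\bar g=\bar g\circ\Psi_{-\tau}$ holds near $z$, whence
\[
|\nabla\bar g(z)|\le e^{C\tau}\,|(\nabla\bar g)(\Psi_{-\tau}(z))| .
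\]
Let $\tau\uparrow\tau_0$ and use \eqref{initial}. Since $|\nabla\bar g|$ and
$|\nabla_{t,x,\xi}g|$ are comparable, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Uniform Bounds for the Iteration}\label{sec:iteration}

For $F$ admissible, let $f=f[F]$, and let $F^+$ solve \eqref{maxwell} with
sources $\rho(f)$, $J(f)$ and datum $F^{in}$. We look for a fixed point of
$F\mapsto F^+$. By \eqref{twoforms}, Lemma \ref{lem:fields} applies and $F^+$ is
$C^1$. Lemma \ref{lem:key} gives $\|\nabla_{t,x}f\|\le C$ and
$\|\nabla_xG\|\le C/\eps$. Hence \eqref{kirchhoff} and the differentiated form
of \eqref{GS} yield
\begin{equation}\label{Fplus}
\|F^+(t)\|\le\|F^{in}\|+Ct,\qquad \|\nabla_{t,x}F^+(t)\|\le C+Ct/\eps,
\end{equation}
the time derivative being read from \eqref{maxwell}. So
$\eps(|F^+|+|\nabla_{t,x}F^+|)\le C(\eps+T)$. We fix $T$ and $\eps_0$ so small
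that $C(\eps_0+T)\le1$. Then $F^+$ is admissible for every $\eps\le\eps_0$.

Next take two admissible fields $F_1,F_2$, and let $h=f_1-f_2$. We have
\[
\cT h-K_2\cdot\nabla_\xi h=(K_1-K_2)\cdot\nabla_\xi g_1,\qquad
G_1-G_2=K_2h+(K_1-K_2)f_1+\eps(E_1-E_2)M .
\]
Integrating the first identity along the trajectories of $F_2$ and using Lemma
\ref{lem:key}, we find
\begin{equation}\label{fdiff}
\|h(t)\|\le C\eps\int_0^t\|F_1-F_2\|\,ds .
\end{equation}
The second identity gives
$\|G_1-G_2\|\le C\eps^{-1}\|h\|+C\eps\|F_1-F_2\|$. Therefore \eqref{GS}, applied
to the differences, gives
\begin{equation}\label{Fdiff}
\|(F_1^+-F_2^+)(t)\|\le C\int_0^t\|F_1-F_2\|\,ds .
\end{equation}

\subsection{Existence and Uniqueness on the Uniform Interval}\label{sec:existence}

Define $F^0=0$, $F^{n+1}=(F^n)^+$ and $f^n=f[F^n]$. By \eqref{Fdiff} and
\eqref{fdiff}, both sequences converge uniformly on $[0,T]$.

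To see that $F^n$ converges in $C^1$, we check that its gradient is
equicontinuous in $x$. For this step $\eps$ is fixed. Given $r\in(0,1]$, let
\[
\sigma_n(t)=\sup_{|x-x'|\le r}|\nabla_xF^n(t,x)-\nabla_xF^n(t,x')|,
\]
and let $o(1)$ denote quantities which tend to zero with $r$, uniformly in $n$
and $t$. Consider the trajectories of $F^n$ passing at time $t$ through
$(x,\xi)$ and $(x',\xi)$, with $|x-x'|\le r$. By \eqref{support}, only a fixed
compact set of such points matters. The Jacobian matrix of the vector field
$(v,-K)$ is bounded by $C_\eps$, so the two trajectories stay within $C_\eps r$
of each other. The values of this matrix along them thus differ by at most
$C_\eps(r+\sigma_n(s))$, as one sees by cutting a segment into pieces of length
at most $r$. Gr\"onwall's lemma for the variational equation shows that the two
matrices $D_xZ(0)$ differ by at most $C_\eps(r+\int_0^t\sigma_n)$. Since
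$\nabla_xf^n=(D_xZ(0))^{\top}\nabla g^{in}(Z(0))$ and $\nabla g^{in}$ is
uniformly continuous,
\[
|\nabla_xf^n(t,x,\xi)-\nabla_xf^n(t,x',\xi)|\le o(1)+C_\eps\int_0^t\sigma_n\,ds .
\]
The same bound holds for $\nabla_xG^n$ with the extra term $C_\eps\sigma_n(t)$.
As the second derivatives of $F^{in}$ are uniformly continuous, the last
assertion of Lemma \ref{lem:fields} gives
\[
\sigma_{n+1}(t)\le o(1)+C_\eps\int_0^t\sigma_n\,ds .
\]
Since $\sigma_0=0$, induction yields $\sigma_n(t)\le o(1)e^{C_\eps t}$. By the
mean value theorem,
\[
\|\partial_{x_j}(F^n-F^m)(t)\|\le2r^{-1}\|(F^n-F^m)(t)\|+\sigma_n(t)+\sigma_m(t).
\]
Hence $\nabla_xF^n$ converges uniformly, and so does $\partial_tF^n$ by
\eqref{maxwell}.

The limit $F$ is admissible, and $F^+=F$ by \eqref{Fdiff}. Thus $(f[F],F)$ is a
$C^1$ solution on $[0,T]$ satisfying \eqref{support}. Estimate \eqref{lip}
follows from admissibility and Lemma \ref{lem:key}. Estimate \eqref{sup} follows
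from \eqref{fsup} and \eqref{Fplus}, after decreasing $T$ independently of
$\eps$.

Let $(f_2,F_2)$ be any other $C^1$ solution. On a cone $\{|x|\le a-t\}$ the
field $F_2$ is bounded, and therefore so is the momentum support of $f_2$. At a
point of this cone, the backward trajectories and formula
\eqref{representation} involve only points of the cone. So the proofs of
\eqref{fdiff} and \eqref{Fdiff} apply to $F_1=F$ and $F_2$, with norms taken on
the sections of the cone and with constants depending on $a$, $\eps$ and $F_2$.
Both fields are fixed points, so Gr\"onwall's lemma gives $F_2=F$ and $f_2=f$ on
the cone. As $a$ is arbitrary, uniqueness follows.

\subsection{Approximation by the Linear System}

Let $Z_0=(X_0,\Xi_0)$ be the trajectory of the field $F=0$ with
$Z_0(t)=(x,\xi)$. As $M$ is only $C^1$, the linear Vlasov equation is understood
in the integrated form
\begin{equation}\label{duhamel}
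f_\ell(t,x,\xi)=f^{in}(Z_0(0))
+\eps\int_0^tE_\ell(s,X_0(s))\cdot\nabla_\xi M(\Xi_0(s))\,ds .
\end{equation}
We first check that the linear system is solvable. Since $|\Xi_0|=|\xi|$, we
have $\nabla_\xi M(\Xi_0)=M'(|\xi|)\,\Xi_0/|\xi|$. So, for any $C^1$ field
$F_\ell$ vanishing for $|x|\ge R+t$, formula \eqref{duhamel} defines a function
which satisfies \eqref{support}, is continuous together with
$\nabla_{t,x}f_\ell$, and solves in the sense of distributions
\[
\cT f_\ell=\nabla_\xi\cdot G_\ell,\qquad
G_\ell=\eps^{-1}[v\times\Be]f_\ell+\eps E_\ell M .
\]
Lemma \ref{lem:fields} then produces a new field. By \eqref{GS} and its
differentiated form, this affine map on fields satisfies \eqref{Fdiff} with the
norm $\|\cdot\|_{C^1_x}$ and a constant $C_\eps$. Its iterates converge in
$C^1$, by \eqref{maxwell} for the time derivative, to the solution $F_\ell$ on
$[0,T]$. Uniqueness is obtained as above.

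Now let $h=f-f_\ell$ and $H=F-F_\ell$. The function $f$ satisfies
\eqref{duhamel} with $E$ in place of $E_\ell$ and with the additional source
$\eps[E+v\times B]\cdot\nabla_\xi f$. This source is $O(\eps)$ by \eqref{sup}
and \eqref{lip}. Therefore
\begin{equation}\label{hbound}
\|h(t)\|\le C\eps\Big(1+\int_0^t\|H\|\,ds\Big).
\end{equation}
Moreover
$G-G_\ell=\eps^{-1}[v\times\Be]h+\eps[E+v\times B]f+\eps(E-E_\ell)M$. So
\eqref{GS} and \eqref{hbound} give
\[
\|H(t)\|\le C\int_0^t\big(\eps^{-1}\|h\|+\eps+\eps\|H\|\big)ds
\le C+C\int_0^t\|H\|\,ds .
\]
By Gr\"onwall's lemma $\|H(t)\|\le C$, and then $\|h(t)\|\le C\eps$ by
\eqref{hbound}. This is \eqref{compare}, and Theorem \ref{th:main} is proved.
\qed

\section{Appendix: General Data}

We prove Theorem \ref{th:general} with the same iteration. Lemma \ref{lem:key}
is replaced by the logarithmic estimate of Glassey and Strauss \cite{GS}, used
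for fixed $\eps$.

Let $F$ be as in Section \ref{sec:vlasov}. By \eqref{fsup} we have
$\|f\|\le C$ and $\|G\|\le C/\eps$. So \eqref{GS} gives
$\eps|F^+|\le C(\eps+T)\le1$ when $T$ and $\eps$ are small. All the iterates
therefore satisfy $\eps|F^n|\le1$, \eqref{support} and \eqref{fsup}. We also
take $T\|\nabla_\xi M\|\le1$.

Now fix $\eps$ and $t>0$. Put $N(s)=\|\nabla_{t,x}F(s)\|$ and
$\Lambda=1+\int_0^tN\,ds$. The variational equation gives
$\|\nabla_{x,\xi}f(s)\|\le e^{c\Lambda}$ for $s\le t$, with $c>0$ depending on
$\eps$. Differentiating \eqref{representation}, we obtain
\[
|\partial_{x_j}F^+(t,x)|\le C_\eps\Lambda
+\Big|\iint_{|y|<t}k\,\wt{\partial_{x_j}f}\,dy\,d\xi\Big|,
\qquad k=\frac{k_1}{|y|^2}+\frac{k_2\wt K}{|y|} .
\]
On the support of $\wt f$ and $\wt G$,
\[
|k|+|\nabla_\xi k|\le C_\eps|y|^{-2},\qquad
|\nabla_yk|\le C_\eps\big(|y|^{-3}+N(t-|y|)\,|y|^{-1}\big).
\]
Let $\delta=te^{-c\Lambda}$. The region $|y|<\delta$ contributes at most
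$C_\eps\delta e^{c\Lambda}\le C_\eps$. In the region $\delta<|y|<t$, insert
\eqref{transfer} and integrate by parts in $y$ and $\xi$. The two boundary terms
are bounded by $C_\eps$, and the remaining integrals by
$C_\eps(\Lambda+\log(t/\delta))\le C_\eps\Lambda$. Using \eqref{maxwell} for the
time derivative, we conclude that
\[
\|\nabla_{t,x}F^+(t)\|\le C_\eps\Big(1+\int_0^t\|\nabla_{t,x}F\|\,ds\Big).
\]
By induction, $\|\nabla_{t,x}F^n(t)\|\le C_\eps e^{C_\eps t}$, and hence
$\|\nabla_{x,\xi}f^n(t)\|\le C_\eps$. For fields with these bounds,
\eqref{fdiff} and \eqref{Fdiff} hold with $C_\eps$ in place of $C$. This is all
that the convergence and uniqueness arguments of Section \ref{sec:existence}
require. The limit inherits \eqref{support}, \eqref{fsup} and $\eps|F|\le1$,
which proves Theorem \ref{th:general}. \qed

\end{document}
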